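\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm r}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\keywords{Kellerer's theorem, peacocks, mimicking martingales,
Fokker--Planck equation, Hahn--Banach theorem}
\subjclass[2020]{60G44, 60J60, 60H10 (Primary) 35Q84 (Secondary)}

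\begin{document}
\title{A short proof of the regularized Kellerer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pammer, Robinson and Schachermayer proved that a peacock on $\R^d$, once
convolved with Gaussians, is the family of marginals of a strongly Markovian
martingale It\^o diffusion. We give a short proof of this theorem. After one
application of the Hahn--Banach theorem, the diffusion matrix can be written
down as a quotient of two Gaussian convolutions, and an integration by parts
identifies the marginals. No compactness theorem for processes is needed. The
coefficient is smooth in space and uniformly elliptic, and the diffusion is
strong Feller. We also show what remains true when the normalization of time
made in the original proof is dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The marginals of a martingale increase in convex order, that is, they form a
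\emph{peacock}. The converse problem asks for a martingale, preferably
Markovian, that \emph{mimics} a given peacock by having it as its family of
marginals. It was solved by Strassen \cite{St65} in discrete time and by
Kellerer \cite{Ke72} in continuous time on the real line, where Lowther
\cite{Lo08} later settled uniqueness and continuity of paths. In higher
dimensions, Pammer, Robinson and Schachermayer \cite{PRS} showed that a
mimicking Markov martingale may fail to exist under the usual conditions on
the filtration, but that a Gaussian regularization restores existence. This
paper gives a short proof of their existence theorem.

Let $(\mu_t)_{t\in[0,1]}$ be a square-integrable peacock on $\R^d$ and write
$\gamma^v=\mathcal N(0,v\,\id)$. For fixed $\delta,\varepsilon>0$, put
\[
  m(t)\coloneqq\int|x|^2\,\mu_t(\mathrm dx),\qquad
  \mu^\reg_t\coloneqq\mu_t\ast\gamma^{\varepsilon(t+\delta)}.
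\]
In \cite[Remark 2.1]{PRS}, time is changed so that $m(t+h)-m(t)=h$, and the
regularization is applied afterwards. We ask for less, and call the peacock
\emph{normalized} if $m$ is Lipschitz. Every weakly continuous
square-integrable peacock is normalized after a deterministic time change.

\begin{theorem}[regularized Kellerer theorem]\label{thm:main}
Let $(\mu_t)_{t\in[0,1]}$ be a normalized square-integrable peacock on $\R^d$
and let $\delta,\varepsilon>0$. There is a Borel function
$(t,x)\mapsto\sigma_t(x)$, with values in the symmetric positive definite
matrices, that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\sigma^2\geq\varepsilon\,\id$. The function $\sigma$ is smooth
in $x$, and $\sigma$ and each of its $x$-derivatives are bounded on compact
subsets of $[0,1]\times\R^d$.
\item Given any $\R^d$-valued Brownian motion $W$ and an independent
$\xi\sim\mu_0^\reg$, the equation
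\begin{equation}\label{eq:sde}
  \mathrm dM_t=\sigma_t(M_t)\D W_t,\qquad M_0=\xi,
\end{equation}
has a unique strong solution. It is a square-integrable martingale, and
$\Law(M_t)=\mu^\reg_t$ for all $t\in[0,1]$.
\item The equation has a unique non-exploding solution from every starting
point $(s,x)$. The resulting diffusion is strongly Markovian, Feller and
strong Feller.
\end{enumerate}
\end{theorem}

This contains all the conclusions of \cite[Theorem 1.1]{PRS}. In particular,
$\sigma^2$ is locally Lipschitz in $x$ and satisfies
$c_x\,\id\leq\sigma_t(x)^2\leq C_x\,\id$, uniformly in $t$, with
$c_x=\varepsilon$. (The initial law is printed there as $\mu_0$, but mimicking
forces it to be $\mu_0^\reg$.)

The proof rests on one observation. The convex order and the Hahn--Banach
theorem show that the density $p_t$ of $\mu^\reg_t$ satisfies
$\partial_tp=\frac12\sum_{i,j}\partial_i\partial_jq^{ij}$, where $q_t$ is the
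Gaussian convolution of a finite positive semidefinite matrix-valued measure.
We take $\sigma^2=q/p$. This quotient may grow very fast, but we never have to
control its growth. To identify the marginals it is enough that $q_t$ and
$\nabla q_t$ are integrable, and for a Gaussian convolution this is automatic.

The normalization appears in the proof of \cite[Theorem 1.1]{PRS} but not in
its statement. It cannot simply be omitted: without it, both the
representation \eqref{eq:sde} and the uniformity in $t$ of the bounds may fail
(Remark~\ref{rem:examples}). Our second result shows that nothing else is
lost.

\begin{theorem}[peacocks without normalization]\label{thm:general}
Let $(\mu_t)_{t\in[0,1]}$ be any weakly continuous square-integrable peacock
on $\R^d$ and let $\delta,\varepsilon>0$. Then $(\mu^\reg_t)_{t\in[0,1]}$ is
mimicked by a continuous martingale that is strongly Markovian, Feller and
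strong Feller. This martingale can be taken to solve an equation of the form
\eqref{eq:sde} if and only if $m$ is absolutely continuous. In that case one
can arrange that the solution is strong, that $\sigma^2\geq\varepsilon\,\id$,
and that $\sigma_t(x)^2/(1+\dot m(t))$ and each of its $x$-derivatives are
bounded on compact subsets of $[0,1]\times\R^d$.
\end{theorem}

The only earlier proof of the regularized Kellerer theorem that we know is the
original one. It joins dyadic marginals by stretched Brownian motions
\cite{BBHK}, adds Gaussian noise, and applies the Markovian projection of
Brunick and Shreve \cite{BrSh13}. It then passes to the limit by a compactness
theorem for diffusions \cite[Section 5]{PRS}, and takes the Feller property
from the theory of martingale problems. We use none of these results, nor
Strassen's theorem. We do keep one idea from \cite[Lemma 2.3]{PRS}, namely that
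a quotient of Gaussian convolutions obeys local bounds depending only on second
moments.

Our strategy is closest to that of Hirsch and Roynette \cite{HiRo12} in
dimension one. They smooth the peacock, define the coefficient by the formula
of Dupire \cite{Du94}, and identify the marginals through uniqueness for the
Fokker--Planck equation. For $d=1$ one finds $q$ by integrating $\partial_tp$
twice. For $d\geq2$ the equation does not determine $q$, and the Hahn--Banach
theorem serves to select a positive semidefinite solution. This step is a
second-order version of the duality argument in \cite[Theorem 8.3.1]{AGS}.
Matrix-valued measures and duality have been used in connection with the convex
order by Huesmann and Trevisan \cite{HuTr19}, who give a PDE proof of
Strassen's theorem, and by Bo{\l}botowski and Bouchitt\'e \cite{BoBo24}.

Once $q$ is found, the superposition principle of Figalli \cite{Fi08} and
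Trevisan \cite{Tr16} would give a process with the right marginals, and
quotients of convolutions are a standard device in its proof. We do not invoke
this principle, because a direct computation suffices here. The computation is
a case of the classical method of testing against the backward equation; see
\cite[Chapter 9]{BKRS} for general uniqueness results. The gradient bound
behind the Feller property is also of a classical kind; compare Elworthy and Li
\cite{ElLi94}. We prove both estimates in full.

Section~\ref{sec:construction} constructs $\sigma$ and deduces
Theorem~\ref{thm:main} from these two estimates, which are proved in
Section~\ref{sec:estimates}. Section~\ref{sec:normalization} contains the proof
of Theorem~\ref{thm:general} and is not needed for Theorem~\ref{thm:main}. The
textbook facts \ref{S:dual}--\ref{S:root} that we use are stated in
Appendix~\ref{app}.

We write $B_R$ for the closed ball of radius $R$ about the origin. Matrices
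carry the Hilbert--Schmidt norm and the inner product
$A:A'=\sum_{i,j}A_{ij}A'_{ij}$. The Hessian of $f$ is $\nabla^2f$. For a
symmetric matrix field $q$ we put $(\Div q)^i=\sum_j\partial_jq^{ij}$ and
$\nabla^2:q=\sum_{i,j}\partial_i\partial_jq^{ij}$. Filtrations satisfy the
usual conditions. \emph{Feller} is meant in the sense of Stroock and Varadhan
\cite{StVa79}, on which \cite{PRS} also relies: the law of the process started
from $(s,x)$ is weakly continuous in $(s,x)$. \emph{Strong Feller} means that,
for $s<t$, the transition operator $P_{s,t}$ maps bounded Borel functions to
continuous functions.

\section{Construction of the mimicking diffusion}\label{sec:construction}

Let $(\mu_t)_{t\in[0,1]}$ be a normalized peacock, and let $K$ be a Lipschitz
constant of $m$. Put $v(t)\coloneqq\varepsilon(t+\delta)$, and let $g_t$ be the
density of $\gamma^{v(t)}$.

\begin{remark}\label{rem:v}
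For the sake of Section~\ref{sec:normalization} we write $\dot v$ in place of
$\varepsilon$. The proof of Lemma~\ref{lem:pq} applies to any nondecreasing
Lipschitz function $v$ with $v(0)>0$, where $\dot v\geq0$ is a bounded Borel
version of the derivative. The proof of Proposition~\ref{prop:estimates}
applies if, in addition, $\inf\dot v>0$.
\end{remark}

We first turn the convex order into a linear equation.

\begin{lemma}\label{lem:A}
There is a Borel family $(A_t)_{t\in[0,1]}$ of measures on $\R^d$, with values
in the symmetric positive semidefinite matrices and $\Tr A_t(\R^d)\leq K$, such
that
\begin{equation}\label{eq:A}
  \int f\D(\mu_t-\mu_s)=\frac12\int_s^t\!\!\int\nabla^2f:\mathrm dA_r\D r
\end{equation}
for all $s\leq t$ and all Schwartz functions $f$.
\end{lemma}

\begin{proof}
Let $E$ be the separable Banach space of continuous symmetric matrix fields on
$\R^d$ that vanish at infinity. For $G\in E$, let $\lambda(G)$ be the supremum
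over $x$ of the largest eigenvalue of $G(x)$. Then $\lambda$ is sublinear and
$0\leq\lambda(G)\leq\|G\|_\infty$. If $f$ is a Schwartz function, then
$\frac12\lambda(\nabla^2f)|x|^2-f(x)$ is convex, and therefore
\begin{equation}\label{eq:convex}
  2\int f\D(\mu_t-\mu_s)\leq\lambda(\nabla^2f)\,\bigl(m(t)-m(s)\bigr)
  \leq K(t-s)\,\lambda(\nabla^2f).
\end{equation}
Consider the subspace of $L^1([0,1];E)$ formed by the step functions
$F=\sum_k\one_{(t_{k-1},t_k]}\nabla^2f_k$, with $0=t_0<\dots<t_n=1$ and
Schwartz functions $f_k$. On this subspace set
\[
  \ell(F)\coloneqq2\sum_k\int f_k\D(\mu_{t_k}-\mu_{t_{k-1}}).
\]
A Schwartz function is determined by its Hessian, and refining the partition
does not change the sum. So $\ell$ is well defined and linear. By
\eqref{eq:convex},
\[
  \ell(F)\leq K\int_0^1\lambda(F_t)\D t.
\]
The Hahn--Banach theorem extends $\ell$ to $L^1([0,1];E)$ with this inequality
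preserved. The extension is bounded, so by \ref{S:dual} it has the form
$\ell(F)=\int_0^1\int F_t:\mathrm dA_t\D t$ for a Borel family of symmetric
matrix-valued measures $A_t$. The choice $F=\one_{(s,t]}\nabla^2f$ gives
\eqref{eq:A}.

Now take $F=\one_IG$, where $I\subseteq[0,1]$ is Borel and $G$ runs through a
countable dense subset of $E$. We find that, for $t$ outside one Borel null
set,
\[
  \int G:\mathrm dA_t\leq K\lambda(G)\qquad\text{for all }G\in E.
\]
Put $A_t=0$ on the null set. Let $h\in C_c(\R^d;[0,1])$ and $z\in\R^d$. Taking
$G=-hzz^\top$, for which $\lambda(G)=0$, shows that $A_t$ is positive
semidefinite. Taking $G=h\,\id$ shows that $\Tr A_t(\R^d)\leq K$.
\end{proof}

Next we convolve this equation with the Gaussian. Define
\[
  p_t\coloneqq g_t\ast\mu_t,\qquad
  q_t\coloneqq g_t\ast A_t+\dot v(t)\,p_t\,\id,
\]
so that $p_t$ is the density of $\mu_t\ast\gamma^{v(t)}=\mu^\reg_t$.

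\begin{lemma}\label{lem:pq}
Uniformly in $t$, the functions $p_t$, $q_t$ and each of their $x$-derivatives
are bounded in $L^1(\R^d)$ and in $L^\infty(\R^d)$, and $p_t$ is bounded away
from zero on each ball. These bounds depend on $v$ only through $v(0)$ and an
upper bound for $\dot v$. Moreover,
\begin{equation}\label{eq:forward}
  p_t(x)-p_s(x)=\frac12\int_s^t\nabla^2:q_r(x)\D r,
  \qquad s\leq t,\ x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Since $v(t)\geq v(0)>0$, each derivative of $g_t$ is bounded in $L^1$ and in
$L^\infty$, uniformly in $t$. The masses of $\mu_t$ and $A_t$ are bounded, so
the upper bounds follow. As $m(t)\leq m(1)$, there is $\rho$ with
$\mu_t(B_\rho)\geq\frac12$ for all $t$. Hence
$p_t(x)\geq\frac12\inf_{y\in B_\rho}g_t(x-y)$, which gives the lower bound.

The heat equation $\partial_rg_r=\frac12\dot v(r)\Delta g_r$ and \eqref{eq:A}
give
\begin{align*}
  p_t-p_s&=(g_t-g_s)\ast\mu_t+g_s\ast(\mu_t-\mu_s)\\
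  &=\frac12\int_s^t\bigl[\dot v(r)\,\Delta g_r\ast\mu_t
    +\nabla^2:(g_s\ast A_r)\bigr]\D r.
\end{align*}
Replacing $\mu_t$ by $\mu_r$ and $g_s$ by $g_r$ changes the integrand by
$O(t-s)$, again by \eqref{eq:A} and the heat equation. Thus \eqref{eq:forward}
holds up to an error $O((t-s)^2)$. Summing over finer and finer partitions of
$[s,t]$ removes the error.
\end{proof}

We can now define the diffusion coefficient:
\begin{equation}\label{eq:sigma}
  a_t\coloneqq\frac{q_t}{p_t}=\dot v(t)\,\id+\frac{g_t\ast A_t}{g_t\ast\mu_t},
  \qquad\sigma_t\coloneqq a_t^{1/2}.
\end{equation}
By Lemma~\ref{lem:pq}, $a$ and its $x$-derivatives are bounded on compact
subsets of $[0,1]\times\R^d$. Also $a\geq\varepsilon\,\id$, and the square root
is smooth on the positive definite matrices. This proves
Theorem~\ref{thm:main}(i).

To localize, fix a smooth $\chi\colon\R^d\to[0,1]$ that equals $1$ on $B_1$ and
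is supported in $B_2$. For $R\geq1$ put
\[
  \chi_R(x)\coloneqq\chi(x/R),\qquad
  \sigma^R_t(x)\coloneqq\sigma_t\bigl(\chi_{2R}(x)\,x\bigr).
\]
Then $\sigma^R=\sigma$ on $B_{2R}$, we have
$(\sigma^R_t)^2\geq\dot v(t)\,\id$ everywhere, and $\sigma^R$ and each of its
$x$-derivatives are bounded. Let $L_R$ be a Lipschitz constant of $\sigma^R$ in
$x$. By \ref{S:lip}, the equation $\mathrm dX^R_t=\sigma^R_t(X^R_t)\D W_t$ is
well posed. We denote its transition operators by $P^R_{s,t}$.

\begin{proposition}\label{prop:estimates}
For all $R\geq1$, $s<t$ and bounded Borel functions $f$,
\begin{align}
  \Bigl|\int\chi_R\,p_t\,f\D x-\int\chi_R\,p_s\,P^R_{s,t}f\D x\Bigr|
  &\leq\frac CR\,\|f\|_\infty,\label{eq:transport}\\
  \bigl|P^R_{s,t}f(x)-P^R_{s,t}f(y)\bigr|
  &\leq\frac{e^{L_R^2/2}\,|x-y|}{\sqrt{v(t)-v(s)}}\,\|f\|_\infty.
  \label{eq:gradient}
\end{align}
The constant $C$ depends only on $d$, $\chi$ and the $L^1$-bounds for $q_t$ and
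$\nabla q_t$ in Lemma~\ref{lem:pq}.
\end{proposition}

We postpone the two short computations to Section~\ref{sec:estimates}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given
Proposition~\ref{prop:estimates}]
It remains to prove (ii) and (iii). Start all the processes $X^R$ at time $s$
from the same initial value, and let
$\tau_R\coloneqq\inf\{t\in[s,1]\colon|X^R_t|\geq R\}$, with
$\inf\emptyset=\infty$. For $R'\geq R$ we have $X^{R'}=X^R$ up to time
$\tau_R$. These processes therefore define the unique solution $X$ of
$\mathrm dX_t=\sigma_t(X_t)\D W_t$ up to the explosion time
$\zeta\coloneqq\lim_R\tau_R$. For the initial value $x$, write
\[
  P_{s,t}f(x)\coloneqq\E[f(X_t);\,t<\zeta]=\lim_{R\to\infty}\E[f(X^R_t);\,t<\tau_R].
\]
The Markov property of $X^R$ and monotone convergence give
$P_{s,t}=P_{s,r}P_{r,t}$.

\emph{Step 1: the marginals.} Let $X_s$ have density $p_s$, and let $f\geq0$ be
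bounded and Borel. Fatou's lemma gives $P_{s,t}f\leq\liminf_RP^R_{s,t}f$. By
Fatou's lemma again and \eqref{eq:transport},
\begin{equation}\label{eq:domination}
  \E[f(X_t);\,t<\zeta]=\int p_s\,P_{s,t}f\D x
  \leq\liminf_{R\to\infty}\int\chi_R\,p_s\,P^R_{s,t}f\D x=\int p_t\,f\D x.
\end{equation}
The resulting inequality extends to all Borel $f\geq0$ by monotone convergence.
Taking $f=\Tr a_t$ and using the It\^o isometry, we get
\[
  R^2\,\P[\tau_R\leq1]\leq\E|X_{1\wedge\tau_R}|^2
  \leq\E|X_s|^2+\int_s^1\!\!\int\Tr q_t\D x\D t.
\]
The right-hand side is finite and does not depend on $R$. Hence $\zeta=\infty$
almost surely, and $X$ is a square-integrable martingale. Now
\eqref{eq:domination} is an inequality between two probability measures, so
they are equal. With $s=0$, this proves (ii).

\emph{Step 2: the strong Feller property.} Let $f$ be Borel with $|f|\leq1$,
let $s<r<t$, and put $h\coloneqq P_{r,t}f$, so that $P_{s,t}f=P_{s,r}h$. For an
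initial value $x\in B_{R-1}$,
\[
  |P_{s,t}f(x)-P^R_{s,r}h(x)|\leq2\,\P[\tau_R\leq r]
  \leq2\,\E|X^R_{r\wedge\tau_R}-x|^2\leq2\|\sigma^R\|_\infty^2\,(r-s).
\]
The function $P^R_{s,r}h$ is continuous by \eqref{eq:gradient}. Letting
$r\downarrow s$, we see that $P_{s,t}f$ is a uniform limit of continuous
functions on $B_{R-1}$. As $R$ is arbitrary, $P_{s,t}f$ is continuous.

\emph{Step 3: arbitrary starting points.} Let $s<1$. Since $p_s>0$, Step 1
shows that $P_{s,1}1=1$ almost everywhere. By Step 2 this holds everywhere, so
there is no explosion from any $(s,x)$. Thus, from every starting point, almost
surely $X=X^R$ on $[s,1]$ for all large $R$. The strong Markov property passes
from $X^R$ to $X$ by bounded convergence.

Finally, let $(s_n,x_n)\to(s,x)$. By \ref{S:lip}, the corresponding paths of
$X^R$ converge uniformly in probability. We have $X=X^R$ whenever the path of
$X^R$ lies in the open set $\{\omega\colon\sup_t|\omega_t|<R\}$. From $(s,x)$,
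this happens with probability close to one if $R$ is large. Hence the paths of
$X$ also converge uniformly in probability, and $X$ is Feller.
\end{proof}

\section{The role of the normalization}\label{sec:normalization}

In this section $(\mu_t)_{t\in[0,1]}$ is any weakly continuous
square-integrable peacock. We begin with the two obstructions.

\begin{remark}\label{rem:examples}
Suppose that a martingale $M$ of the form \eqref{eq:sde} mimics $\mu^\reg$. It
is continuous and square-integrable, so
\[
  m(t)-m(0)+d\varepsilon t=\E|M_t|^2-\E|M_0|^2
  =\int_0^t\E\|\sigma_r(M_r)\|^2\D r.
\]
Thus $m$ is absolutely continuous. This rules out $\mu_t=\gamma^{c(t)}$, where
$c$ is the Cantor function and $\gamma^0=\delta_0$.

If, moreover, $\sigma$ is bounded on compact subsets of $[0,1]\times\R^d$, then
It\^o's formula shows that $t\mapsto\int f\D\mu^\reg_t$ is Lipschitz for every
$f\in C_c^\infty(\R^d)$. This rules out $\mu_t=\gamma^{\sqrt t}$, for which
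$\int f\D(\mu^\reg_t-\mu^\reg_0)
=\frac12\sqrt t\int\Delta f\D\gamma^{\varepsilon\delta}+O(t)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $c>0$ the function $(|x|^2-c)^+$ is convex, so
\[
  0\leq m(t)-\int(|x|^2\wedge c)\D\mu_t\leq\int(|x|^2-c)^+\D\mu_1.
\]
Letting $c\to\infty$ shows that $m$ is a uniform limit of continuous functions.
With $T\coloneqq1+m(1)-m(0)$, the map $\theta(t)\coloneqq(t+m(t)-m(0))/T$ is
therefore an increasing homeomorphism of $[0,1]$. Let $\kappa$ be its inverse.
The functions $\kappa$ and $m\circ\kappa$ are nondecreasing and their sum is
affine, so both are Lipschitz.

We apply Section~\ref{sec:construction} to the normalized peacock
$(\mu_{\kappa(t)})_{t\in[0,1]}$, with one fixed family $(A_t)$ and the variance
functions
\[
  v^\eta(t)\coloneqq\varepsilon(\kappa(t)+\delta)+\eta t,\qquad\eta\in[0,1].
\]
We mark the resulting objects with a superscript $\eta$. The case we need is
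$\eta=0$, where $v^0$ is strictly increasing but its derivative may vanish.

The bounds of Lemma~\ref{lem:pq} are uniform in $\eta\in[0,1]$. Hence
$(\sigma^{\eta,R})^2$ has second derivatives bounded uniformly in $\eta$. By
\ref{S:root}, $\sigma^{\eta,R}$ is Lipschitz in $x$ with a constant $L_R$
independent of $t$ and $\eta$. By Remark~\ref{rem:v},
Proposition~\ref{prop:estimates} holds for every $\eta>0$, with $C$ and $L_R$
independent of $\eta$. As $\eta\to0$, we have $p^\eta\to p^0$ and
$q^\eta\to q^0$ uniformly, and so $\sigma^{\eta,R}\to\sigma^{0,R}$ uniformly.
By \ref{S:lip}, $P^{\eta,R}_{s,t}f\to P^{0,R}_{s,t}f$ pointwise for bounded
continuous $f$. Thus \eqref{eq:transport} and \eqref{eq:gradient} hold at
$\eta=0$ for such $f$. Being total variation bounds, they then hold for all
bounded Borel $f$.

Apart from these estimates and Lemma~\ref{lem:pq}, Steps 1--3 above used only
that $\sigma^R$ is bounded and Lipschitz and that $v$ is strictly increasing.
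So the unique strong solution of $\mathrm dN_t=\sigma^0_t(N_t)\D\widetilde W_t$,
$N_0=\xi$, for a Brownian motion $\widetilde W$, is a strongly Markovian, Feller
and strong Feller martingale with $\Law(N_t)=\mu^\reg_{\kappa(t)}$. The process
$M_t\coloneqq N_{\theta(t)}$ proves the first assertion.

Absolute continuity of $m$ is necessary for \eqref{eq:sde} by
Remark~\ref{rem:examples}. Suppose that it holds, so that
$\dot\theta=(1+\dot m)/T$. Given $W$, we drive $N$ by the Brownian motion
$\widetilde W_t\coloneqq\int_0^{\kappa(t)}\dot\theta(r)^{1/2}\D W_r$. Then $M$
is a strong solution of \eqref{eq:sde} with
$\sigma_t^2\coloneqq\dot\theta(t)\,a^0_{\theta(t)}$. The upper bounds follow
from Lemma~\ref{lem:pq}. Since $v^0(\theta(t))=\varepsilon(t+\delta)$, we also
have $\sigma_t^2\geq\dot\theta(t)\,\dot v^0(\theta(t))\,\id=\varepsilon\,\id$
for almost every $t$. At the remaining times we set
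$\sigma_t=\sqrt\varepsilon\,\id$.
\end{proof}

\section{Estimates for truncated It\^o diffusions}\label{sec:estimates}

\begin{proof}[Proof of Proposition~\ref{prop:estimates}]
Each estimate bounds the total variation of a finite signed measure, so we may
assume that $f\in C^\infty_c(\R^d)$. Put $u_r\coloneqq P^R_{r,t}f$ for
$r\leq t$. Then $|u_r|\leq\|f\|_\infty$ and $u_t=f$. By
Lemma~\ref{lem:backward}, $u$ is smooth in $x$, is Lipschitz in $r$, and solves
the backward equation $\partial_ru=-\frac12(\sigma^R)^2:\nabla^2u$.

On the support of $\chi_R$ we have $p\,(\sigma^R)^2=q$. We combine the backward
equation with \eqref{eq:forward}, using the product rule for Lipschitz
functions of $r$ and Fubini's theorem, and then integrate by parts:
\begin{align*}
  \int\chi_R\,(p_tu_t-p_su_s)\D x
  &=\frac12\int_s^t\!\!\int\chi_R\,
    \bigl[u_r\,\nabla^2:q_r-q_r:\nabla^2u_r\bigr]\D x\D r\\
  &=\frac12\int_s^t\!\!\int u_r\,
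    \bigl[\chi_R\,\nabla^2:q_r-\nabla^2:(\chi_Rq_r)\bigr]\D x\D r\\
  &=-\int_s^t\!\!\int u_r\,
    \bigl[\nabla\chi_R\cdot\Div q_r+\tfrac12\nabla^2\chi_R:q_r\bigr]\D x\D r.
\end{align*}
No derivative of $u$ is left. Both $\nabla\chi_R$ and $\nabla^2\chi_R$ are
uniformly $O(1/R)$, while $q_r$ and $\Div q_r$ are bounded in $L^1$. This
proves \eqref{eq:transport}.

For the second estimate, start $X^R$ from $(s,x)$. For $r\in[s,t]$ we have
$u_s(x)=\E[u_r(X^R_r)]$. Differentiate this identity in the direction of a unit
vector $z$. By \ref{S:lip} and \ref{S:smooth},
$\E|\partial_zX^R_r|^2\leq e^{L_R^2}$, so the Cauchy--Schwarz inequality gives
\[
  |\nabla u_s(x)|^2\leq e^{L_R^2}\,\E|\nabla u_r(X^R_r)|^2.
\]
Multiply by $\dot v(r)$ and integrate over $[s,t]$. Using
$\dot v(r)\,\id\leq(\sigma^R_r)^2$, then \eqref{eq:representation} and the
It\^o isometry, we obtain
\begin{align*}
  \bigl(v(t)-v(s)\bigr)\,|\nabla u_s(x)|^2
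  &\leq e^{L_R^2}\,\E\int_s^t|\sigma^R_r(X^R_r)\nabla u_r(X^R_r)|^2\D r\\
  &=e^{L_R^2}\Var f(X^R_t)\leq e^{L_R^2}\|f\|_\infty^2.
\end{align*}
This proves \eqref{eq:gradient}.
\end{proof}

\appendix

\section{Standard results}\label{app}

We have used the following textbook facts. The last one enters only in
Theorem~\ref{thm:general}.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S:dual} Let $E$ be a separable Banach space. Every bounded linear
functional on $L^1([0,1];E)$ has the form
$F\mapsto\int_0^1\langle A_t,F_t\rangle\D t$, where $A\colon[0,1]\to E^*$ is
bounded and $t\mapsto\langle A_t,G\rangle$ is Borel for each $G\in E$
\cite[Section 8.18]{Ed65}. For the space $E$ in Lemma~\ref{lem:A}, the Riesz
representation theorem identifies $E^*$ with the finite symmetric matrix-valued
measures.

\item\label{S:lip} Let $\beta\colon[0,1]\times\R^d\to\R^{d\times d}$ be
bounded, Borel and $L$-Lipschitz in $x$. The equation
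$\mathrm dY_t=\beta_t(Y_t)\D W_t$ has a unique strong solution from any time
$s$ and any initial value independent of the later increments of $W$, and this
solution is strongly Markovian. If two such coefficients agree on a ball, the
solutions agree until they leave it. Let $Y^{s,x}$ be the solution from
$(s,x)$, set equal to $x$ before time $s$. Then
$\E|Y^{s,x}_t-Y^{s,y}_t|^2\leq e^{L^2}|x-y|^2$. For uniform convergence in
probability, $Y^{s,x}$ depends continuously on $(s,x)$, and on $\beta$ in the
supremum norm. See \cite[Section 5.1]{StVa79} and \cite[Chapter 2]{Kr80}.

\item\label{S:smooth} If, in addition, $\beta$ is smooth in $x$ and each
$x$-derivative is bounded, then $x\mapsto Y^{s,x}_t$ is smooth as a map into
$L^k(\P)$ for every $k<\infty$. Each derivative of positive order is bounded in
$L^k(\P)$, uniformly in $(s,t,x)$. See \cite[Section 2.8]{Kr80} or
\cite[Section 4.6]{Ku90}.

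\item\label{S:root} If $a$ is a $C^2$ field of symmetric positive semidefinite
matrices on $\R^d$ whose second derivatives are bounded by $\Lambda$, then
$a^{1/2}$ is Lipschitz with a constant depending only on $d$ and $\Lambda$
\cite[Theorem 5.2.3]{StVa79}.
\end{enumerate}

Kolmogorov's backward equation is often stated for coefficients that are
continuous in time. Ours are only measurable in time, so we check that the
usual proof applies.

\begin{lemma}\label{lem:backward}
Let $\beta$ be as in \ref{S:smooth}, and put
$\mathcal L_r\varphi\coloneqq\frac12\beta_r\beta_r^\top:\nabla^2\varphi$. For
$f\in C_c^\infty(\R^d)$ and $s\leq t$, let $u_s(x)\coloneqq\E f(Y^{s,x}_t)$.
Then $u$ and each of its $x$-derivatives are bounded and Lipschitz in $(s,x)$,
and
\begin{align}
  u_s(x)&=f(x)+\int_s^t\mathcal L_ru_r(x)\D r,\label{eq:backward}\\
  f(Y^{s,x}_t)&=u_s(x)
  +\int_s^t\nabla u_r(Y^{s,x}_r)\cdot\beta_r(Y^{s,x}_r)\D W_r.
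  \label{eq:representation}
\end{align}
\end{lemma}

\begin{proof}
The $x$-derivatives exist and are bounded by \ref{S:smooth}. For $b<c\leq t$,
the Markov property and It\^o's formula for the fixed function $u_c$ give
\[
  u_b(x)-u_c(x)=\int_b^c\E\bigl[\mathcal L_ru_c(Y^{b,x}_r)\bigr]\D r.
\]
Differentiating in $x$ shows that $u$ and its $x$-derivatives are Lipschitz in
time. The integrand therefore equals $\mathcal L_ru_r(x)+O(\sqrt{c-b})$, and
summing over finer and finer partitions of $[s,t]$ gives \eqref{eq:backward}.
For $Y=Y^{s,x}$ and $s\leq b<c\leq t$, the same It\^o formula and
\eqref{eq:backward} give
\[
  u_c(Y_c)-u_b(Y_b)=\int_b^c\nabla u_c(Y_r)\cdot\beta_r(Y_r)\D W_r
  +\int_b^c\bigl[\mathcal L_ru_c(Y_r)-\mathcal L_ru_r(Y_b)\bigr]\D r.
\]
Dropping the last integral and replacing $\nabla u_c$ by $\nabla u_r$ costs
$O((c-b)^{3/2})$ in $L^2(\P)$. Summing as before gives
\eqref{eq:representation}.
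\end{proof}

\end{document}
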